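\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\As}{\mathcal A\mathrm s}
\newcommand{\Lie}{\mathcal L\mathrm{ie}}
\newcommand{\Com}{\mathcal C\mathrm{om}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
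\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{The embedding problem for Lie and associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operads, right modules, enveloping algebras, polynomial identities.}
\subjclass[2020]{18M70, 17B01, 17B35, 16R10, 18G05}

\begin{abstract}
We show that, for a morphism from the Lie operad to an arbitrary linear operad, every Lie algebra embeds in its enveloping algebra if and only if the morphism is injective. The same holds for associative algebras, and fails for commutative ones. To prove this, we show that finitely generated projective right modules are injective, for the associative operad over any field and for the Lie operad in characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

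A morphism of linear operads $\varphi\colon\cP\to\cQ$ turns every $\cQ$-algebra into a $\cP$-algebra. For example, associative algebras and pre-Lie algebras become Lie algebras under the commutator. The \emph{embedding problem}, also called the speciality problem, asks whether every $\cP$-algebra is a subalgebra of one obtained in this way. Equivalently, it asks whether the canonical map from a $\cP$-algebra $A$ to its enveloping $\cQ$-algebra $\cQ\circ_\cP A$ is always injective.

There is one evident obstruction. An element of the kernel of $\varphi$ is a polynomial identity satisfied by all embeddable algebras, so $\varphi$ has to be injective. In general this is not enough, since embeddable algebras may satisfy implications which do not follow from their identities. The classical example is due to Cohn~\cite{Cohn54}: a quotient of a special Jordan algebra satisfies all the identities of special Jordan algebras, but need not embed in an associative algebra.

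Positive answers are usually obtained by proving a theorem of Poincar\'e--Birkhoff--Witt type for the morphism at hand, as Segal did for pre-Lie algebras~\cite{Segal}. Such theorems were studied systematically by Mikhalev and Shestakov~\cite{MS}. Dotsenko and Tamaroff~\cite{DT} then proved that, in characteristic zero, a functorial Poincar\'e--Birkhoff--Witt theorem holds exactly when $\cQ$ is free as a right $\cP$-module. Freeness is, however, only a sufficient condition for embedding, and checking it requires detailed knowledge of $\cQ$.

This leaves the problem of determining all the morphisms along which every algebra embeds. We are not aware of a conjectured answer in the literature, where the question has been treated one morphism, or one family of morphisms, at a time. Here we solve it when $\cP$ is the Lie operad $\Lie$ or the non-unital associative operad $\As$.

\subsection{Main results}

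Our first main result says that, for these two operads, the evident obstruction is the only one. No assumption is made on the operad $\cQ$ or on the field.

\begin{thmintro}[see Theorem~\ref{thm:embedding}]\label{thmA}
Let $\cQ$ be an operad over a field and let $\varphi\colon\Lie\to\cQ$ be a morphism. Every Lie algebra embeds in its enveloping $\cQ$-algebra if and only if $\varphi$ is injective. The same holds for associative algebras and morphisms $\As\to\cQ$.
\end{thmintro}

This can be read as a dichotomy. Consider any additional structure on a Lie algebra which is given by multilinear operations and multilinear identities. Either this structure forces a polynomial identity on the bracket, or every Lie algebra embeds in one which carries it. In particular, one example without polynomial identities suffices to prove an embedding theorem. The corresponding statement is false for commutative algebras and for algebras with an arbitrary bilinear product (Example~\ref{ex:counter}).

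We deduce Theorem~\ref{thmA} from a property of right modules, which is our second main result.

\begin{thmintro}[see Theorems~\ref{thm:as} and~\ref{thm:lie}]\label{thmB}
Over any field, every finitely generated projective right $\As$-module is injective. Over a field of characteristic zero, every finitely generated projective right $\Lie$-module is injective.
\end{thmintro}

The link between the two statements is as follows. Right $\cP$-modules form a 2-rig, that is, a presentable symmetric monoidal category whose tensor product preserves colimits in each variable. The module $\cP$ is the universal $\cP$-algebra in it, and every map $A\to\cQ\circ_\cP A$ is the image of the single map $\varphi$ under a morphism of 2-rigs~\cite{Fresse,AFG}. By Theorem~\ref{thmB}, an injective $\varphi$ has a retraction, and retractions are preserved by all functors. Thus we obtain embeddings in every linear 2-rig, for instance for superalgebras and for differential graded algebras. For Lie algebras in positive characteristic a retraction need not exist, and we prove Theorem~\ref{thmA} by combining our results on the two operads.

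Theorem~\ref{thmB} is analogous to the theorem of Sam and Snowden~\cite{SS} that finitely generated projective $\mathrm{FI}$-modules are injective in characteristic zero; see also~\cite{GL}. Its proof consists in constructing tensors in free algebras whose partial products, or partial brackets, are prescribed. We use two classical devices. One is the successive correction of faces in Moore's proof that simplicial groups are Kan complexes~\cite[Theorem~17.1]{May}. The other is the elimination of a product by substituting $ay\otimes b-a\otimes yb$, familiar from the theory of functional identities~\cite{BCM}. The latter has no direct counterpart for Lie algebras. We replace it by Lemma~\ref{lem:slot}, which rests on the divergence of the harmonic series.

\subsection{Outline of the paper}

Section~\ref{sec:background} recalls right modules and enveloping algebras, and gives a criterion for injectivity. We verify the criterion for the associative operad in Section~\ref{sec:as} and for the Lie operad in Section~\ref{sec:lie}. Section~\ref{sec:embedding} contains the proof of Theorem~\ref{thmA}, followed by examples and counterexamples.

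\section{Background}\label{sec:background}

\subsection{Conventions}

We fix a field $\kk$. Operads are symmetric, $\kk$-linear and have one colour. We index operations by finite sets, so that $\cP(Z)$ is the multilinear part of the free $\cP$-algebra on $Z$. We write $1$ for a one-element set. A morphism of operads is \emph{injective} if it is injective in each arity.

Throughout, $\cP$ is an operad such that $\cP(\emptyset)=0$, $\cP(1)=\kk$ and each $\cP(Z)$ is finite-dimensional. The operad $\cQ$ is arbitrary. Recall that, for $|Z|=m\geq1$, the spaces $\As(Z)$ and $\Lie(Z)$ have dimensions $m!$ and $(m-1)!$. Lie algebras are required to satisfy $[x,x]=0$. In characteristic $2$ they are therefore particular algebras over $\Lie$.

\subsection{Right modules and diagrams}

For finite sets $I$ and $Z$, we put
\[
\cP^I(Z)=\bigoplus_{c\colon Z\to I}\ \bigotimes_{i\in I}\cP\big(c^{-1}(i)\big).
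\]
This is the multilinear part of the $I$-th tensor power of the free algebra on $Z$. We call the elements of $I$ \emph{slots}, the elements of $Z$ \emph{letters}, and the direct summands \emph{components}. In the component indexed by $c$, the slot $i$ \emph{contains} the letters in $c^{-1}(i)$. Only surjections $c$ contribute, so the group $\Aut(I)$ permutes the non-zero components freely.

For $f\in\cP^I(J)$ and $g\in\cP^J(Z)$, substituting the tensor factors of $g$ for the letters of $f$ gives an element $f\circ g\in\cP^I(Z)$. This is the composition of a linear category $\Env(\cP)$, the symmetric monoidal envelope of~$\cP$.

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{right $\cP$-module} $X$ is a contravariant linear functor from $\Env(\cP)$ to vector spaces. We write $x\circ g\in X(Z)$ for the action of $g\in\cP^I(Z)$ on $x\in X(I)$.
\item A \emph{diagram} $Y$ is a covariant such functor. We write $f\cdot y\in Y(I)$, or just $fy$, for the action of $f\in\cP^I(J)$ on $y\in Y(J)$.
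\end{itemize}
\end{defn}

These are right modules in the usual sense~\cite{KM,Fresse}. The representable ones are the $\cP^S$, and $\cP^1=\cP$. The finitely generated projective modules are the direct summands of finite sums of representable ones.

\begin{ex}\leavevmode
\begin{enumerate}[(a)]
\item For a finite set $Z$, the representable diagram $F_Z$ is given by $F_Z(I)=\cP^I(Z)$ and $f\cdot g=f\circ g$.
\item A $\cP$-algebra $A$ gives a diagram $A^\otimes\colon I\mapsto A^{\otimes I}$.
\item A right module $X$ gives a diagram $X^*\colon I\mapsto X(I)^*$, with $(f\cdot\delta)(x)=\delta(x\circ f)$.
\end{enumerate}
\end{ex}

Since $\cP^I(J)=0$ for $|I|>|J|$, the values of a diagram $Y$ on sets with at most $n$ elements form a subdiagram $Y_{\leq n}$. We write $X\otimes_\cP Y$ for the coend of a right module and a diagram. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\cP\otimes_\cP Y=Y(1),\qquad X\otimes_\cP F_Z=X(Z).
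\end{equation}

For distinct $i,j\in I$, let $I/ij$ be the quotient set which identifies $i$ and $j$. We write $\mu_{ij}\in\As^{I/ij}(I)$ for the morphism which puts the product $x_ix_j$ in the merged slot and leaves the other slots unchanged. Similarly, $\beta_{ij}\in\Lie^{I/ij}(I)$ puts $[x_i,x_j]$ in the merged slot. Together with the bijections, these morphisms generate $\Env(\As)$ and $\Env(\Lie)$ as linear categories.

\subsection{Enveloping algebras}

Let $A$ be a $\cP$-algebra in a $\kk$-linear 2-rig. For a right module $X$, we put $X\circ_\cP A=X\otimes_\cP A^\otimes$. The functor $X\mapsto X\circ_\cP A$ is the morphism of 2-rigs which classifies $A$, and it sends $\cP$ to $A$. We need two standard facts about it. They can be found in~\cite{Fresse}, and in the language of 2-rigs in the work of Anel, Fiore and Gambino~\cite[Sections~4 and~5]{AFG}.

\begin{prop}\label{prop:envelope}
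Let $\varphi\colon\cP\to\cQ$ be a morphism of operads, regarded also as a morphism of right $\cP$-modules.
\begin{enumerate}
\item The functor $A\mapsto\cQ\circ_\cP A$ is left adjoint to restriction along $\varphi$, and its unit $A\to\cQ\circ_\cP A$ is $\varphi\circ_\cP A$.
\item For a right $\cP$-module $X$, let $X\circ_\cP\cQ$ be the right $\cQ$-module $W\mapsto X\otimes_\cP\cQ^{(-)}(W)$. For a $\cQ$-algebra $B$, there is an isomorphism $(X\circ_\cP\cQ)\circ_\cQ B\cong X\circ_\cP B$, natural in $X$ and $B$.
\end{enumerate}
\end{prop}

\subsection{A criterion for injectivity}

The next proposition reduces Theorem~\ref{thmB} to the construction of finitely many tensors at a time.

\begin{prop}\label{prop:criterion}
Let $S$ be a finite set and $D=(\cP^S)^*$. Assume that, for every $n\geq|S|$, there are a finite set $Z$ and a morphism of diagrams $\iota\colon D_{\leq n}\to F_Z$ which is injective on $D(S)$. Then $\cP^S$ is an injective right module.
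\end{prop}

\begin{proof}
Let $X\subseteq X'$ be right modules and let $\alpha\colon X\to\cP^S$ be a morphism. We first extend $\alpha$ in arities at most $n$. As $\iota$ is injective on $D(S)$, there is a linear form $\lambda$ on $\cP^S(Z)$ such that $\lambda(\iota\delta)=\delta(\id_S)$ for all $\delta\in D(S)$. Extend the linear form $\lambda\alpha$ on $X(Z)$ to a linear form $\Lambda$ on $X'(Z)$. For $|I|\leq n$ and $x\in X'(I)$, define $\psi(x)$ in the finite-dimensional space $\cP^S(I)$ by
\[
\delta(\psi(x))=\Lambda(x\circ\iota\delta)\qquad\text{for all }\delta\in D(I).
\]
For $f\in\cP^I(J)$ with $|J|\leq n$ and $\delta\in D(J)$, we have
\[
\delta(\psi(x\circ f))=\Lambda(x\circ f\circ\iota\delta)=\Lambda\big(x\circ\iota(f\cdot\delta)\big)=(f\cdot\delta)(\psi(x))=\delta(\psi(x)\circ f).
\]
Hence $\psi$ is natural in arities at most $n$. For $x\in X(I)$ and $\delta\in D(I)$, we have
\[
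\delta(\psi(x))=\lambda(\alpha(x)\circ\iota\delta)=\lambda\big(\iota(\alpha(x)\cdot\delta)\big)=(\alpha(x)\cdot\delta)(\id_S)=\delta(\alpha(x)).
\]
Hence $\psi$ extends $\alpha$ in these arities.

After choosing bases, an extension of $\alpha$ to $X'$ is a solution of a system of inhomogeneous linear equations, each involving finitely many unknowns. We have shown that every finite subsystem has a solution. So no linear combination of the equations reads $0=1$, and the whole system has a solution.
\end{proof}

For $S=\emptyset$ we have $D=F_\emptyset$, and the hypothesis holds trivially. From now on, $S$ is non-empty.

\section{The associative operad}\label{sec:as}

\subsection{Coherent cuts}

We shall obtain the required tensors by cutting words into pieces. Multiplying two consecutive pieces erases a cut, and we need the result to be independent of which cut is erased. This is possible for linear combinations of sets of cuts.

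Let $C_q$ be the vector space with basis the $q$-element subsets of $\mathbb Q$. For $1\leq a\leq q$, let $d_a\colon C_q\to C_{q-1}$ delete the $a$-th smallest element. We have $d_{b-1}d_a=d_ad_b$ for $a<b$.

\begin{lem}\label{lem:cuts}
There are elements $\gamma_q\in C_q$, for $q\geq0$, such that $\gamma_0$ is the basis element $\emptyset$ and $d_a\gamma_q=\gamma_{q-1}$ for all $1\leq a\leq q$.
\end{lem}

\begin{proof}
Assume that $\gamma_0,\dots,\gamma_{q-1}$ are given. We start from $\gamma=0$ in $C_q$ and correct its faces for $a=q,q-1,\dots,1$. Suppose that $d_b\gamma=\gamma_{q-1}$ for all $b>a$, and put $e=\gamma_{q-1}-d_a\gamma$. For $b>a$, we have
\[
d_{b-1}e=\gamma_{q-2}-d_ad_b\gamma=0 .
\]
Let $E\subset\mathbb Q$ be the finite set of points occurring in $e$. We define an operation $h$ on subsets of $E$ with at least $a-1$ elements. If $a=1$, it adds a fixed point smaller than all points of $E$. If $a>1$, it adds the point $c+\varepsilon$, where $c$ is the $(a-1)$-th element of the subset and $\varepsilon$ is a fixed positive rational number smaller than the distance between any two points of $E$. In both cases $d_ah=\id$ and $d_bh=hd_{b-1}$ for $b>a$. Therefore $d_b(\gamma+he)=\gamma_{q-1}$ for all $b\geq a$, and we replace $\gamma$ by $\gamma+he$.
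\end{proof}

For example, one can take $\gamma_1=\{2\}$ and $\gamma_2=\{1,2\}+\{2,3\}-\{1,3\}$.

\subsection{Injectivity of projective modules}

\begin{thm}\label{thm:as}
Over any field, every finitely generated projective right $\As$-module is injective.
\end{thm}

\begin{proof}
It suffices to verify the hypothesis of Proposition~\ref{prop:criterion}. The space $\As^S(I)$ has a basis consisting of the families $\omega=(\omega_\sigma)_{\sigma\in S}$ of non-empty words in which each element of $I$ occurs exactly once. Let $(\delta_\omega)$ be the dual basis of $D(I)$. If $j$ immediately follows $i$ in one of the words, then $\mu_{ij}\delta_\omega=\delta_{\omega/ij}$, where $\omega/ij$ is obtained by contracting the subword $ij$. Otherwise $\mu_{ij}\delta_\omega=0$.

Fix $n$ and rename the points occurring in $\gamma_0,\dots,\gamma_{n-1}$ as $1<\dots<N$. Let $B$ be a set of letters $b_{\sigma,c}$, for $\sigma\in S$ and $0\leq c\leq N$, and put $W_\sigma=b_{\sigma,0}\cdots b_{\sigma,N}$. An ordered pair $(b,b')$ of distinct letters is \emph{forbidden} unless $b'$ immediately follows $b$ in some $W_\sigma$. For a $q$-element subset $T$ of $\{1,\dots,N\}$, let $\cut_\sigma(T)$ be the tensor product of the $q+1$ words obtained by cutting $W_\sigma$ before each letter $b_{\sigma,c}$ with $c\in T$. Extending linearly, we define
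\[
\kappa(\delta_\omega)=\bigotimes_{\sigma\in S}\cut_\sigma\big(\gamma_{|\omega_\sigma|-1}\big)\ \in\ \As^I(B)\qquad(|I|\leq n),
\]
where the pieces of $W_\sigma$ are placed, in order, in the slots listed by $\omega_\sigma$.

The map $\kappa$ commutes with bijections. If $j$ immediately follows $i$ in $\omega$, then $\mu_{ij}\kappa(\delta_\omega)=\kappa(\delta_{\omega/ij})$ by Lemma~\ref{lem:cuts}. Otherwise, every term of $\mu_{ij}\kappa(\delta_\omega)$ contains a subword $bb'$ with $(b,b')$ forbidden, formed by the last letter of slot $i$ and the first letter of slot $j$.

To remove these terms, we adjoin a letter $y$. Let $\ell_b$ and $r_b$ be the endomorphisms of the free algebra on $B\sqcup\{y\}$ which send $b$ to $yb$ and to $by$, respectively, and fix the other letters. They act on tensor powers, where they commute with each other and with the $\mu_{ij}$. Consider the operator
\[
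\Theta=\prod_{(b,b')\text{ forbidden}}(r_b-\ell_{b'}).
\]
A tensor product of words which is multilinear in $B$ and contains the subword $bb'$ is annihilated by $r_b-\ell_{b'}$. Hence $\Theta\kappa$ commutes with all the $\mu_{ij}$.

We claim that $\Theta\kappa$ is injective on $D(S)$. The tensors obtained from $\bigotimes_\sigma W_\sigma$ by inserting powers of $y$ span a space which we identify with a polynomial ring. It has one variable for each gap between consecutive letters of a word, and one for each end of a word. The operators $r_b$ and $\ell_{b'}$ act as multiplications by variables, and these variables are different when $(b,b')$ is forbidden. Thus $\Theta(\bigotimes_\sigma W_\sigma)\neq0$. The basis of $D(S)$ is sent to the permutations of this tensor. These are linearly independent, as they distribute the letters of $B$ among the slots in different ways.

Finally, $\Theta$ is homogeneous of some degree $d$ in $y$. We substitute $y_1+\dots+y_d$ for $y$ and take the multilinear part. This operation commutes with the $\mu_{ij}$ and with bijections. It is injective on tensors of degree $d$ in $y$ in every characteristic, since it sends distinct monomials to sums over disjoint non-empty sets of monomials. Applied to $\Theta\kappa$, it gives the required morphism $D_{\leq n}\to F_Z$, with $Z=B\sqcup\{y_1,\dots,y_d\}$.
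\end{proof}

\section{The Lie operad}\label{sec:lie}

In this section $\cP=\Lie$. The field is arbitrary, except in Theorem~\ref{thm:lie}.

\subsection{Thickenings}

We first single out the substitutions which will play the role of the operator $\Theta$.

\begin{defn}
A \emph{thickening} of a finite set $Z$ is an element $\theta\in\Lie^Z(Z')$, for some finite set $Z'\supseteq Z$, such that:
\begin{enumerate}
\item in every non-zero component of $\theta$, the slot $b$ contains the letter $b$, for all $b\in Z$;
\item the morphism of diagrams $F_Z\to F_{Z'}$ given by $e\mapsto e\circ\theta$ is injective.
\end{enumerate}
\end{defn}

By the first condition, the substitution $e\mapsto e\circ\theta$ leaves each letter of $Z$ in its slot. Identities are thickenings, and so are composites of thickenings.

The next lemma is the key step. It adds a new slot which has a prescribed bracket with one given slot and zero bracket with all the others.

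\begin{lem}\label{lem:slot}
Let $Z$ be a finite set and $z\in Z$. There are a thickening $\theta\in\Lie^Z(Z')$ and, for every finite set $J$, a linear map $h\colon F_Z(J)\to F_{Z'}(J\sqcup\{*\})$ with the following properties.
\begin{enumerate}
\item The map $h$ leaves each letter of $Z$ in its slot.
\item We have $\beta_{ij}h=h\beta_{ij}$ for distinct $i,j\in J$.
\item If the slot $i$ contains $z$ in every non-zero component of $e\in F_Z(J)$, then
\[
\beta_{*i}h(e)=e\circ\theta,\qquad \beta_{*j}h(e)=0\quad\text{for }j\in J\setminus\{i\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the free Lie algebra on $N$ new letters, and let $U\supseteq L$ be the free unital associative algebra on these letters. Let $Z'$ consist of $Z$ and the new letters. Put $R=Z\setminus\{z\}$ and $r=|R|$. Consider the linear map
\begin{equation}\label{eq:syzygy}
L\otimes U^{\otimes R}\longrightarrow\bigoplus_{b\in R}U^{\otimes R}
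\end{equation}
whose $b$-th coordinate multiplies the factor indexed by $b$ on the left by the element of $L$. For $r\geq1$, the multilinear parts of its source and target have dimensions
\[
N!\sum_{p=1}^N\frac1p\binom{N-p+r-1}{r-1}\qquad\text{and}\qquad r\,N!\binom{N+r-1}{r-1}.
\]
For fixed $p$, the ratio of the two binomial coefficients tends to $1$ as $N\to\infty$. Since $\sum1/p$ diverges, the first dimension exceeds the second for large $N$. We fix such an $N$, or $N=1$ if $r=0$. Then the kernel of~\eqref{eq:syzygy} contains a non-zero multilinear element. Inserting the unit of $U$ as a factor indexed by $z$, we write this element as $\sum_\nu y_\nu\otimes\tau_\nu$, with $y_\nu\in L$ and $\tau_\nu\in U^{\otimes Z}$. Denoting by $y^{(b)}$ left multiplication by $y$ in the factor $b$, we have
\begin{equation}\label{eq:tau}
\sum_\nu y_\nu^{(b)}\tau_\nu=0\quad\text{for }b\neq z,\qquad\qquad \tau:=\sum_\nu y_\nu^{(z)}\tau_\nu\neq0 .
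\end{equation}
Indeed, $\tau$ is the image of the chosen element under the inclusion $L\otimes U^{\otimes R}\subseteq U^{\otimes Z}$.

The algebra $U$ acts on the free Lie algebra on $Z'$ through the adjoint action of $L$. For $e\in F_Z(J)$ and $\rho=\bigotimes_b u_b$ in $U^{\otimes Z}$, let $e[\rho]$ be the result of substituting $u_b\cdot b$ for each letter $b$ in $e$. As $e$ is multilinear, this extends linearly to all $\rho\in U^{\otimes Z}$. We define
\[
\theta=\id_Z[\tau],\qquad h(e)=\sum_\nu y_\nu\otimes e[\tau_\nu],
\]
where $y_\nu$ is placed in the slot $*$. Thus $e\circ\theta=e[\tau]$.

By Lazard's elimination theorem~\cite[Chapter~II, \S2.9]{Bourbaki}, the elements $u\cdot b$, for $u$ a word in the new letters and $b\in Z$, freely generate a Lie subalgebra. Hence $e\otimes\rho\mapsto e[\rho]$ is injective. As $\tau\neq0$, it follows that $\theta$ is a thickening.

Properties (i) and (ii) are immediate. For (iii), we may assume that $e$ lies in a single component. Let $Z_j$ be the set of letters in its slot $j$. Since $[y_\nu,-]$ is a derivation,
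\[
\beta_{*j}h(e)=\sum_{b\in Z_j}e\Big[\sum_\nu y_\nu^{(b)}\tau_\nu\Big].
\]
By~\eqref{eq:tau}, this is $e[\tau]$ if $z\in Z_j$ and zero otherwise.
\end{proof}

\subsection{Filling boundaries}

We now show that the brackets of a tensor can be prescribed freely, up to thickening, subject only to the evident relations. Below, an element of a set $J$ also denotes its class in any quotient of $J$.

\begin{defn}
Let $I\subseteq J$ be finite sets. An \emph{$I$-boundary} in $F_Z$ is a family of elements $e_{ij}=-e_{ji}$ of $F_Z(J/ij)$, for distinct $i,j\in I$, such that
\begin{align}
\beta_{kl}e_{ij}&=\beta_{ij}e_{kl}&&\text{for distinct }i,j,k,l\in I,\label{eq:B1}\\
\beta_{jk}e_{ij}+\beta_{ki}e_{jk}+\beta_{ij}e_{ki}&=0&&\text{for distinct }i,j,k\in I.\label{eq:B2}
\end{align}
\end{defn}

For $g\in F_Z(J)$, the family $\partial g=(\beta_{ij}g)$ is an $I$-boundary, by the Jacobi identity. The slots in $J\setminus I$ take no part in the definition, but allowing them is needed for the induction below.

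\begin{prop}\label{prop:filling}
For every $I$-boundary $e$ in $F_Z$, there are a thickening $\theta\in\Lie^Z(Z')$ and an element $g\in F_{Z'}(J)$ such that $e\circ\theta=\partial g$.
\end{prop}

\begin{proof}
We argue by induction on $|I|$, for all $J$ and $Z$ at once. There is nothing to prove if $|I|\leq1$.

A \emph{move} replaces a boundary $e$ by $e\circ\theta-\partial g$, where $\theta$ is a thickening of the current set of letters. Thickenings compose and commute with $\partial$, so it suffices to reach the zero boundary by finitely many moves.

Fix a slot $o\in I$, and list the original letters as $Z=\{z_1,\dots,z_m\}$. Consider tensors whose set of letters contains $Z$ and whose set of slots is a quotient of $J$. Let $V_t$ be the sum of the components in which the slot $o$ contains at least one of $z_1,\dots,z_t$. Let $p_t$ be the projection onto the components in which it contains $z_t$ but none of $z_1,\dots,z_{t-1}$. Then $x-p_tx\in V_{t-1}$ for $x\in V_t$. The spaces $V_t$ are stable under brackets, under thickenings and under the maps $h$ of Lemma~\ref{lem:slot}. The projection $p_t$ commutes with thickenings and with brackets not involving the slot~$o$.

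At the start, all the $e_{ij}$ lie in $V_m$, because every slot contains a letter of $Z$. Moreover $V_0=0$. So it suffices to show that a boundary with all $e_{ij}$ in $V_t$, where $t\geq1$, can be moved to one with all $e_{ij}$ in $V_{t-1}$. We do this in two steps.

\smallskip\noindent\emph{Step 1: pairs not containing $o$.}
The elements $p_te_{ij}$, for $i,j\neq o$, form an $(I\setminus\{o\})$-boundary. By induction, there are a thickening $\theta$ and a tensor $g$ such that $(p_te_{ij})\circ\theta=\beta_{ij}g$ for these pairs. These equations remain true when $g$ is replaced by $p_tg$, so we may assume that $g\in V_t$. After the corresponding move, we have
\begin{equation}\label{eq:state}
e_{ij}\in V_{t-1}\quad\text{for }i,j\neq o,\qquad\qquad e_{jo}\in V_t\quad\text{for }j\neq o.
\end{equation}

\smallskip\noindent\emph{Step 2: pairs containing $o$.}
Assume~\eqref{eq:state}, and let $K$ be the set of those $k\in I\setminus\{o\}$ for which $e_{ko}\in V_{t-1}$. Given $j\in I\setminus\{o\}$ not in $K$, we construct a move which preserves~\eqref{eq:state} and enlarges $K$ to contain $j$.

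Put $x=p_te_{jo}$ and identify $J/jo$ with $J\setminus\{j\}$. Apply Lemma~\ref{lem:slot} to the current set of letters and the letter $z_t$, obtaining $\theta$ and $h$. Let $g=h(x)$, with the new slot named $j$. Then $g\in V_t$, so all members of the new boundary $e'=e\circ\theta-\partial g$ lie in $V_t$. There are four cases to check.
\begin{itemize}
\item We have $\beta_{jo}g=x\circ\theta$. Hence $e'_{jo}=(e_{jo}-x)\circ\theta\in V_{t-1}$.
\item For $k\neq o,j$, we have $\beta_{jk}g=0$. Hence $e'_{jk}=e_{jk}\circ\theta\in V_{t-1}$.
\item For distinct $k,l\notin\{o,j\}$, we have $\beta_{kl}g=h(\beta_{kl}x)$. By~\eqref{eq:B1} and~\eqref{eq:state},
\[
\beta_{kl}x\equiv\beta_{kl}e_{jo}=\beta_{jo}e_{kl}\equiv0\pmod{V_{t-1}}.
\]
Hence $e'_{kl}\in V_{t-1}$.
\item For $k\in K$, we have $\beta_{ok}g=h(\beta_{ok}x)$. By~\eqref{eq:B2}, \eqref{eq:state} and the definition of $K$,
\[
\beta_{ok}x\equiv\beta_{ok}e_{jo}=-\beta_{kj}e_{ok}-\beta_{jo}e_{kj}\equiv0\pmod{V_{t-1}}.
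\]
Hence $e'_{ko}\in V_{t-1}$.
\end{itemize}
After at most $|I|-1$ such moves, $K=I\setminus\{o\}$ and the whole boundary lies in $V_{t-1}$.
\end{proof}

\subsection{Injectivity of projective modules}

\begin{prop}\label{prop:extension}
Let $Y$ be a diagram such that each $Y(I)$ is a finite-dimensional projective $\kk[\Aut(I)]$-module. Let $1\leq s\leq n$ and let $\iota\colon Y_{\leq s}\to F_Z$ be a morphism. There is a thickening $\theta\in\Lie^Z(Z')$ such that $y\mapsto\iota(y)\circ\theta$ extends to a morphism $Y_{\leq n}\to F_{Z'}$.
\end{prop}

\begin{proof}
By induction, we may assume that $n=s+1$. Let $I$ be a set with $n$ elements. For $y\in Y(I)$, the elements $\iota(\beta_{ij}y)$ form an $I$-boundary $e(y)$, with $J=I$. We apply Proposition~\ref{prop:filling} successively to the members of a basis of $Y(I)$. This gives a single thickening $\theta$ such that $e(y)\circ\theta\in\partial F_{Z'}(I)$ for all $y$.

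The group $\Aut(I)$ acts on $I$-boundaries by relabelling the slots, and both $\partial$ and $y\mapsto e(y)\circ\theta$ are equivariant. Since $Y(I)$ is projective, there is an equivariant map $g\colon Y(I)\to F_{Z'}(I)$ with $\partial g(y)=e(y)\circ\theta$. Transporting $g$ along bijections defines the extension on all sets with $n$ elements. It commutes with bijections and with brackets, so it is a morphism of diagrams.
\end{proof}

\begin{thm}\label{thm:lie}
Over a field of characteristic zero, every finitely generated projective right $\Lie$-module is injective.
\end{thm}

\begin{proof}
Let $D=(\Lie^S)^*$ and $s=|S|$. All representations of finite groups are projective, and thickenings act injectively. By Propositions~\ref{prop:criterion} and~\ref{prop:extension}, it therefore suffices to find an injective morphism $D_{\leq s}\to F_Z$. Now $D(I)=0$ for $|I|<s$, and $D(S)$ is the regular representation of $\Aut(S)$. So we need a copy of the regular representation in the common kernel $T\subseteq\Lie^S(Z)$ of the $\beta_{ij}$. For $s=1$ we take $Z=1$.

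Let $s\geq2$ and $m=|Z|\geq s$. The $\kk[\Aut(S)]$-module $\Lie^S(Z)$ is free, and its rank is the unsigned Stirling number $c(m,s)=(m-1)!\,\varepsilon_{s-1}$. Here $\varepsilon_q$ is the $q$-th elementary symmetric function of $1,\frac12,\dots,\frac1{m-1}$. We have $\varepsilon_1\varepsilon_{q-1}\leq q\varepsilon_q+(q-1)\varepsilon_{q-1}$, and $\varepsilon_1\to\infty$ as $m\to\infty$. Hence $c(m,s)/c(m,s-1)\to\infty$. The codimension of $T$ is at most $\binom s2(s-1)!\,c(m,s-1)$, so it is at most $c(m,s)-1$ for large $m$. For such $m$, an irreducible representation of dimension $d$ has multiplicity at least $d\,c(m,s)-c(m,s)+1\geq d$ in $T$. Thus $T$ contains the regular representation.
\end{proof}

\section{Embedding theorems}\label{sec:embedding}

\subsection{Embedding in enveloping algebras}

\begin{prop}\label{prop:split}
Assume that $\cP=\As$, or that $\cP=\Lie$ and $\kk$ has characteristic zero. Let $\cP\to X$ be an injective morphism of right modules. For every $\cP$-algebra $A$ in a $\kk$-linear 2-rig, the induced map $A\to X\circ_\cP A$ has a retraction in the 2-rig, natural in $A$.
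\end{prop}

\begin{proof}
By Theorems~\ref{thm:as} and~\ref{thm:lie}, the morphism $\cP\to X$ has a retraction. We apply the functor $(-)\circ_\cP A$ to it.
\end{proof}

To treat Lie algebras in every characteristic, we pass to the associative operad.

\begin{lem}\label{lem:base-change}
Over any field, if $\Lie\to X$ is an injective morphism of right $\Lie$-modules, then the induced morphism of right $\As$-modules $\As\to X\circ_{\Lie}\As$ is injective.
\end{lem}

\begin{proof}
Let $W$ be a non-empty finite set and let $Y$ be the diagram $I\mapsto\As^I(W)$, restricted to $\Env(\Lie)$. By~\eqref{eq:yoneda}, we have to show that $Y(1)\to X\otimes_{\Lie}Y$ is injective. Note that $Y=Y_{\leq|W|}$ and that each $Y(I)$ is a free $\kk[\Aut(I)]$-module of finite rank.

Let $a\in Y(1)$ be non-zero. A linear form on $Y(1)$ which does not vanish on $a$ is a morphism $Y_{\leq1}\to F_1$. By Proposition~\ref{prop:extension}, we obtain a morphism $\iota\colon Y\to F_Z$ with $\iota(a)\neq0$. The induced map $X\otimes_{\Lie}Y\to X(Z)$ sends the image of $a$ to the image of $\iota(a)$ under the injection $\Lie(Z)\to X(Z)$. So the image of $a$ is non-zero.
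\end{proof}

\begin{thm}\label{thm:embedding}
Let $\cP$ be $\Lie$ (respectively, $\As$) and let $\varphi\colon\cP\to\cQ$ be a morphism of operads over any field. The following conditions are equivalent.
\begin{enumerate}
\item The morphism $\varphi$ is injective.
\item The $\cP$-algebras underlying $\cQ$-algebras have no common non-zero multilinear identity.
\item For every Lie (respectively, associative) algebra $A$, the unit $A\to\cQ\circ_\cP A$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Evaluation in free $\cQ$-algebras shows that the common multilinear identities in (ii) are exactly the elements of the kernel of $\varphi$. So (i) and (ii) are equivalent. Condition (iii), applied to the free algebra of countable rank, implies (ii).

Assume (i). For $\cP=\As$, condition (iii) follows from Propositions~\ref{prop:envelope} and~\ref{prop:split}. For $\cP=\Lie$, let $\g$ be a Lie algebra and let $B$ be its universal enveloping associative algebra. By Lemma~\ref{lem:base-change} and the same two propositions, the map
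\[
B\longrightarrow(\cQ\circ_{\Lie}\As)\circ_{\As}B\cong\cQ\circ_{\Lie}B
\]
is injective. The map $\g\to B$ is injective by the classical Poincar\'e--Birkhoff--Witt theorem. By naturality, their composite factors through $\g\to\cQ\circ_{\Lie}\g$, which is therefore injective.
\end{proof}

\subsection{Examples}

In the Lie case of the next example we assume that the characteristic is not $2$, so that all algebras over $\Lie$ are Lie algebras.

\begin{ex}\label{ex:positive}\leavevmode
\begin{enumerate}[(a)]
\item Let $\cQ$ be the operad of $\cP$-algebras equipped with a derivation and a linear inverse of that derivation. Over the field $\kk(t_1,\dots,t_n)$, take the free $\cP$-algebra on $x_1,\dots,x_n$ modulo the monomials with a repeated letter. It has a bijective derivation sending $x_i$ to $t_ix_i$, and it satisfies no non-zero multilinear identity of degree $n$. Thus $\cP\to\cQ$ is injective. Consequently, every Lie algebra and every associative algebra embeds in one with a bijective derivation. By contrast, in characteristic zero a finite-dimensional Lie algebra with such a derivation is nilpotent~\cite{Jacobson}.

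\item Let $\mathfrak V_1,\dots,\mathfrak V_r$ be varieties of Lie algebras defined by multilinear identities. A decomposition $L=L_1+\dots+L_r$ into subalgebras $L_i\in\mathfrak V_i$ can be encoded by linear projections $\pi_i$ onto the $L_i$ and linear maps $\sigma_i$ with $\sum_i\pi_i\sigma_i=\id$. All the required conditions are multilinear identities. Hence either all such sums satisfy a common polynomial identity, or every Lie algebra embeds in such a sum. The same holds for associative algebras. For these, the first alternative holds for two proper subvarieties by K\k{e}pczyk's theorem~\cite{Kepczyk}. We do not decide which alternative holds for two proper subvarieties of Lie algebras.
\end{enumerate}
\end{ex}

We end by showing that the hypotheses of our main results cannot simply be dropped.

\begin{ex}\label{ex:counter}\leavevmode
\begin{enumerate}[(a)]
\item Let $\cP=\Com$ be the non-unital commutative operad, and let $\cQ$ be as in Example~\ref{ex:positive}(a). Then $\Com\to\cQ$ is injective. But a derivation of a commutative algebra annihilates every idempotent, so the algebra $\kk$ embeds in no $\cQ$-algebra. Thus Theorems~\ref{thmA} and~\ref{thmB} fail for $\Com$ over every field.

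\item Let $\cP$ be the operad of algebras with an arbitrary bilinear product. Let $\cQ$ be obtained by adjoining a unary operation $\psi$ with $\psi(xy)=yx$. Free $\cP$-algebras admit such an operation, because a non-associative monomial factors in at most one way. So $\cP\to\cQ$ is injective. However, an algebra containing elements with $xy=0$ and $yx\neq0$ does not embed in a $\cQ$-algebra.

\item In characteristic $p>0$, there are Lie algebras over commutative $\kk$-algebras which do not embed in their universal enveloping associative algebras~\cite{Cohn63}. By the proof of Proposition~\ref{prop:split}, the morphism of right $\Lie$-modules $\Lie\to\As$ then has no retraction. So the assumption on the characteristic in Theorem~\ref{thm:lie} is necessary.
\end{enumerate}
\end{ex}

\begin{rmk}
When $\varphi$ has a kernel, one can ask whether every algebra satisfying the identities in that kernel embeds. This concerns a proper quotient of $\Lie$ or $\As$, to which our results do not apply. An instance is given by anti-pre-Lie algebras, whose commutator satisfies the standard identity of degree five~\cite{BDLW}.
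\end{rmk}

\end{document}
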